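\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Forms that represent almost the same primes]{Definite and indefinite quadratic forms that represent almost the same primes}
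\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voight showed that, up to finite sets, exactly $67$ sets of primes are shared by positive definite binary quadratic forms from two or more quadratic fields, and that none is shared by four fields. We remove the hypothesis of definiteness. There are then infinitely many sets shared by at least $18$ fields. Using recent results on zero-free half-planes and shifted primes, we also determine which collections of fields share infinitely many sets, and we show that the set of primes of a definite form is shared by at most $14$ fields, a bound attained by exactly one set.
\end{abstract}

\maketitle

\section{Introduction}

A prime $p$ is a value of $x^2+9y^2$ exactly when it is a value of the indefinite form $x^2-3y^2$: each condition says that $p\equiv 1 \pmod{12}$. How often do different quadratic fields share a set of primes in this way, and how many fields can do so at once? For positive definite forms these questions were answered by Voight \cite{Voight}, in proving a conjecture of Jagy and Kaplansky. In this article we admit both signatures.

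Thus a \emph{form} is a primitive integral binary quadratic form $Q=\la a,b,c\ra=ax^2+bxy+cy^2$ of nonsquare discriminant $D=df^2$, either positive definite or indefinite, taken up to the action of $GL_2(\Z)$. Here $d$ is the fundamental discriminant. Primes are positive. We write $Q_1\sim Q_2$ if the sets of primes represented by $Q_1$ and $Q_2$ differ by a finite set. A \emph{class} is an equivalence class $C$ for $\sim$, and $\delta(C)$ is the set of fundamental discriminants of its members.

Voight's main theorem \cite[Theorem 6.2]{Voight} says that $\delta(C)$ has at least two negative elements for exactly $67$ classes, three for exactly $6$ classes, and never four. If $\#\delta(C)\geq2$, we will see that the primes belonging to $C$ are described by congruences; call the least possible modulus the \emph{conductor} of $C$. Our first result (Theorem \ref{many}) gives the exponent of growth of the number of these classes.

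\begin{thm*}
There are infinitely many classes $C$ with $\#\delta(C)\geq 18$. For $2\leq k\leq 18$, the number $n_k(x)$ of classes with $\#\delta(C)\geq k$ and conductor at most $x$ satisfies, for large $x$,
\[ x/(\log x)^2\ll n_k(x)\ll x\log x. \]
\end{thm*}

The second (Theorem \ref{fourteen}) gives the sharp bound when just one of the forms is assumed to be definite.

\begin{thm*}
Only finitely many classes with $\#\delta(C)\geq2$ contain a definite form. Every class containing a definite form has $\#\delta(C)\leq14$, with equality if and only if it is the class of $\la76,20,145\ra$.
\end{thm*}

The third (Theorem \ref{law}) settles the question for any prescribed collection of fields. It refers to a condition, \emph{admissibility}, which is checked by computing one explicit class group for each field (Definition \ref{admissible}).

\begin{thm*}
Let $\Delta$ be a finite set of at least two fundamental discriminants. There is a class with $\delta(C)\supset\Delta$ if and only if $\Delta$ is admissible. There are infinitely many if and only if $\Delta$ is admissible and all its elements are positive.
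\end{thm*}

For example, the twenty forms $x^2-120120ky^2$ with
\[ k=1,3,6,7,13,14,15,21,22,26,42,65,77,78,91,143,231,429,910,2002 \]
lie in one class (Proposition \ref{twenty}), so the third theorem raises $18$ to $20$ in the first. The extended Riemann hypothesis for Dedekind zeta functions (ERH) gives two refinements: the infinite families in the third theorem have $x(\log x)^{-1+o(1)}$ members of conductor at most $x$, and each of $2,3,\dots,20$ equals $\#\delta(C)$ for infinitely many $C$.

The first theorem rests only on published results. The second uses Voight's tables, together with the zero-free half-plane of \cite{QRH} to exclude the one field that they might omit. The infinitude in the third uses two results of \cite{OA}, quoted in Lemma \ref{recent}; it also follows from ERH. The papers \cite{QRH,OA} are recent preprints. Proofs of ERH have also been announced (see \cite{ERH}), but we keep it as an explicit hypothesis where it is used.

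We do not list all the classes in the second theorem, and we do not decide whether $\#\delta(C)$ is unbounded. We do show that unboundedness follows from a quantitative form of Gauss's class number one conjecture for real quadratic fields, and that it implies a weak form of that conjecture (Proposition \ref{gauss}).

Indefinite forms that represent the same \emph{integers} were studied by Li \cite{Li} and by Fouvry and Koymans \cite{FK}. Brink \cite{Brink} and Mortenson \cite{Mortenson} compare the primes represented by two forms within an arithmetic progression. We know of no earlier treatment of $\sim$ for indefinite forms.

The proof runs as follows. Voight's group-theoretic argument extends to both signatures and shows that a class with $\#\delta(C)\geq2$ consists of forms that are alone in their genus (\S3). We turn this into conditions on units and on Hilbert symbols (\S4), which suffice to treat the classes containing a definite form (\S5). To make new classes from a given one, we adjoin a prime $p$ to its conductor. A real field survives this operation exactly when its unit has maximal order modulo $p$, so we need a simultaneous form of Artin's primitive root conjecture for units (\S\S6--7). The numerical data are in Tables 1--3 and can be checked by hand.

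Along the way we find how far the hypothesis ``almost the same primes'' can be weakened, both here and in \cite{Voight} (Proposition \ref{overlap} and Example \ref{sharp}).

\begin{prop*}
If each of two forms represents more than $2/3$ of the primes represented by the other, then they represent almost the same primes. The constant $2/3$ is optimal, even for definite forms.
\end{prop*}

\section{Ring class fields and genera}

This section collects standard facts; see \cite{Cox} for $d<0$ and \cite{Cohn,HK} for both signs.

Let $K=\Q(\sqrt d)$ have ring of integers $A$, and let $A_f=\Z+fA$. Let $\Cl(D)$ be the group of $SL_2(\Z)$-classes of forms of discriminant $D=df^2$, that is, the \emph{narrow} class group of $A_f$. Put
\[ h(D)=\#\Cl(D),\qquad g(D)=\#\Cl(D)^2. \]
A form $Q$ determines a subset $\{\gamma,\gamma^{-1}\}\subset\Cl(D)$, whose cardinality we denote by $w(Q)$.

Let $X(D)\subset\Q^*/\Q^{*2}$ be generated by $p^*=(-1)^{(p-1)/2}p$ for the odd primes $p\mid D$ and, if $D=4n$, also by
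\[
\begin{cases}
-1,&\text{if } n\equiv3,4,7\pmod 8;\\
2,&\text{if } n\equiv2\pmod 8;\\
-2,&\text{if } n\equiv6\pmod 8;\\
-1\text{ and }2,&\text{if } n\equiv0\pmod 8.
\end{cases}
\]

\begin{prop}\label{cft}
The narrow ring class field $R=R_{(f)}$ of $A_f$ is Galois over $\Q$ and unramified at the primes $p\nmid D$, and the Artin map identifies $\Cl(D)$ with $\Gal(R/K)$. Moreover:
\begin{enumerate}
\item Every element of $\Gal(R/\Q)$ outside $\Gal(R/K)$ has order $2$ and acts on $\Gal(R/K)$ by inversion;
\item A prime $p\nmid D$ is represented by $Q$ if and only if $\Frob_p=\{\gamma,\gamma^{-1}\}$;
\item $R_{(f_1)}\cap R_{(f_2)}=R_{(\gcd(f_1,f_2))}$;
\item The largest subfield $P\subset R$ abelian over $\Q$ is the fixed field of $\Cl(D)^2$, and $P=\Q(\sqrt e:e\in X(D))$.
\end{enumerate}
\end{prop}

We regard $\gamma|_P$ as a character $\sigma_Q:X(D)\to\{\pm1\}$. For an odd prime $p\mid D$ we have $\sigma_Q(p^*)=(a/p)$, where $a$ is any value of $Q$ prime to $p$. The \emph{genera}, or cosets of $\Cl(D)^2$, correspond in this way to the characters $\sigma$ with $\sigma(d)=1$. In particular $g(D)=2h(D)/\#X(D)$.

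If $f_0\mid f$, restriction is a surjection $\Cl(df^2)\to\Cl(df_0^2)$, so $g(df_0^2)$ divides $g(df^2)$.

For $d>0$, let $\eta=\eta_d>1$ generate the totally positive units of $A$, and let $u(f)$ be the least $u\geq1$ with $\eta^u\in A_f$. Then
\begin{equation}\label{classno}
h(df^2)=\frac{h(d)f}{u(f)}\prod_{p\mid f}\left(1-\left(\frac dp\right)\frac1p\right).
\end{equation}

\section{Characterizing equivalence via genera}

Let $Q_1,Q_2$ be forms, with the notation of \S2 subscripted accordingly. Let $\rho(Q_1,Q_2)$ be the density of the primes represented by both, relative to the primes represented by $Q_1$.

\begin{prop}\label{overlap}
Let $E=R_1\cap R_2$. Then
\[ \rho(Q_1,Q_2)=\frac{\#\{\tau\in\{\gamma_2,\gamma_2^{-1}\}:\tau|_E=\gamma_1|_E\}}{[R_2:E]}. \]
If this exceeds $2/3$, then $Q_2$ represents every prime $p\nmid D_1D_2$ that $Q_1$ represents. If $d_1\neq d_2$, then $E=P_1\cap P_2$.
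\end{prop}

\begin{proof}
The group $\Gal(R_1R_2/\Q)$ is the fibre product of the groups $\Gal(R_i/\Q)$ over $H=\Gal(E/\Q)$. Its elements with first coordinate $\gamma_1$ correspond to the $[R_2:E]$ extensions of $\gamma_1|_E$ to $R_2$, and those with first coordinate $\gamma_1^{-1}$ are conjugate to these. The formula now follows from the Chebotarev density theorem. Its numerator is at most $2$. So a value greater than $2/3$ equals $1$, and then every extension of $\gamma_1|_E$ is $\gamma_2^{\pm1}$. This gives the second statement.

For the third we argue as in \cite[Proposition 4.5]{Voight}. Suppose $\alpha\in H$ has order greater than $2$. By Proposition \ref{cft}(i), $\alpha$ lies in the image of $\Gal(R_i/K_i)$, and the preimage of its centralizer is exactly $\Gal(R_i/K_i)$. The fixed field of this centralizer is then both $K_1$ and $K_2$. So if $d_1\neq d_2$, the group $H$ has exponent dividing $2$, hence is abelian, and $E\subset P_1\cap P_2$.
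\end{proof}

Thus if $d_1\ne d_2$, and $X_i=X(D_i)$, we have
\begin{equation}\label{rho}
\rho(Q_1,Q_2)=\frac{w(Q_2)}{g(D_2)\,[X_2:X_1\cap X_2]}
\end{equation}
if $\sigma_{Q_1}$ and $\sigma_{Q_2}$ agree on $X_1\cap X_2$, and $\rho(Q_1,Q_2)=0$ otherwise.

\begin{exm}\label{sharp}
The discriminants $-135$ and $-300$ both have class number $6$ and $X(D)=\la-3,5\ra$. The forms $\la4,3,9\ra$ and $\la4,2,19\ra$ lie in the principal genera and have order $3$. By \eqref{rho}, each represents exactly $2/3$ of the primes represented by the other.
\end{exm}

Following Jagy and Kaplansky (see \cite[Remark 4.6]{Voight}), call $Q$ \emph{bi-idoneal} if its genus is $\{\gamma,\gamma^{-1}\}$; we allow $\gamma=\gamma^{-1}$. Always $w(Q)\leq g(D)$, and $Q$ is bi-idoneal when equality holds. This means that either $g(D)=1$, or $g(D)=2$ and $\gamma^2\neq1$. For definite forms the next criterion is \cite[Theorem 4.7]{Voight}.

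\begin{thm}\label{criterion}
Suppose $d_1\neq d_2$. Then $Q_1\sim Q_2$ if and only if both forms are bi-idoneal, $X(D_1)=X(D_2)$, and $\sigma_{Q_1}=\sigma_{Q_2}$.
\end{thm}

\begin{proof}
By Proposition \ref{overlap}, $Q_1\sim Q_2$ if and only if $\rho(Q_1,Q_2)=\rho(Q_2,Q_1)=1$. Now apply \eqref{rho}.
\end{proof}

For a finite subgroup $X\subset\Q^*/\Q^{*2}$ and a character $\sigma$ of $X$, let $C(X,\sigma)$ be the set of bi-idoneal forms with $X(D)=X$ and $\sigma_Q=\sigma$, and let $\delta(X,\sigma)$ be the set of their fundamental discriminants. Up to a finite set, each of these forms represents exactly the primes $p$ with $(e/p)=\sigma(e)$ for all $e\in X$. So Theorem \ref{criterion} gives the following.

\begin{cor}\label{pairs}
The map $(X,\sigma)\mapsto C(X,\sigma)$ is a bijection from the pairs with $\#\delta(X,\sigma)\geq2$ to the classes with $\#\delta(C)\geq2$. The conductor of the class is the conductor of the field $\Q(\sqrt e:e\in X)$.
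\end{cor}

As the power of $2$ in $f$ increases, $X(df^2)\cap\la-1,2\ra$ runs through the chain
\begin{equation}\label{chain}
1\subset\la-1\ra\subset\la-1,2\ra,\qquad \la-1\ra\subset\la-1,2\ra,\qquad\text{or}\qquad\la\pm2\ra\subset\la-1,2\ra,
\end{equation}
according as $d$ is odd, $4\parallel d$, or $8\mid d$. So if $X=X(df^2)$ for some $f$, then there is a least such $f$, and it divides all the others. We denote it by $f(d,X)$. Its odd part is the product of the odd primes $p\nmid d$ with $p^*\in X$.

\begin{lem}\label{restrict}
If $Q$ is bi-idoneal of discriminant $df^2$ and $f_0\mid f$, then the restriction of $Q$ to discriminant $df_0^2$ is bi-idoneal. In particular, to decide whether $d\in\delta(X,\sigma)$ it suffices to consider $f=f(d,X)$.
\end{lem}

\begin{proof}
Restriction is surjective, so it maps each genus onto a genus.
\end{proof}

\begin{defn}\label{admissible}
Let $\Delta$ be a finite set of at least two fundamental discriminants. Let $X_\Delta$ be generated by the groups $X(d)$ for $d\in\Delta$, together with $-1$ if $\Delta$ has both odd and even elements. We call $\Delta$ \emph{admissible} if $\Delta\subset\delta(X_\Delta,\sigma)$ for some character $\sigma$ of $X_\Delta$.
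\end{defn}

\begin{prop}\label{test}
There is a class with $\delta(C)\supset\Delta$ if and only if $\Delta$ is admissible.
\end{prop}

\begin{proof}
Suppose $\Delta\subset\delta(X,\sigma)$. By \eqref{chain} we have $X_\Delta\subset X$, and for each $d\in\Delta$ the number $f(d,X_\Delta)$ is defined and divides $f(d,X)$. Lemma \ref{restrict} gives $\Delta\subset\delta(X_\Delta,\sigma|_{X_\Delta})$. Both implications now follow from Corollary \ref{pairs}.
\end{proof}

\section{Recognizing bi-idoneal forms}

\begin{lem}\label{genus}
Let $d>0$, $f=f(d,X)$ and $D=df^2$. For $p^a\parallel f$, put
\[ c_p=\frac{p^{a-1}(p-(d/p))}{[X(dp^{2a}):X(d)]},\qquad u_p=u(p^a), \]
so that $c_p=(p-(d/p))/2$ for odd $p\mid f$. Put $c_p=u_p=1$ if $p\nmid f$. Then $u_p\mid c_p$, $u(f)=\lcm_p u_p$, and
\[ g(D)=\frac{g(d)}{u(f)}\prod_pc_p. \]
In particular, $g(D)$ is a multiple of $\bigl(\prod_pc_p\bigr)/\lcm_pc_p$.
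\end{lem}

\begin{proof}
The order $A_f$ is the intersection of the $A_{p^a}$, and $[X(D):X(d)]$ is the product of the indices $[X(dp^{2a}):X(d)]$. So the two formulas follow from \eqref{classno} and $g=2h/\#X$. In the same way $c_p/u_p=g(dp^{2a})/g(d)$, which is an integer.
\end{proof}

\begin{notn}\label{XM}
In the rest of this section and in \S5, we identify a fundamental discriminant $d$ with its squarefree part $m$. For an even squarefree $M>0$, let $X_M$ be the group of all divisors of $M$, of either sign, modulo squares. For $1\neq m\in X_M$, the discriminant belonging to $f(d,X_M)$ is
\[ D_m=16M^2/m. \]
For $m>0$ we have $c_p=(p-(m/p))/2$ for odd $p\mid M/m$. Also $c_2=2$ if $m\equiv3\pmod4$, $c_2=3$ if $m\equiv5\pmod8$, and $c_2=1$ otherwise.
\end{notn}

The next lemma is a version for these orders of the criterion of R\'edei and Reichardt \cite{RR}.

\begin{lem}\label{norm}
Let $m,e$ be divisors of $M$ with $m\ne1$, $e\neq1,m$ and $e\equiv1\pmod4$. Suppose that $x^2+my^2=ez^2$ has an integer solution with $z\neq0$. Then $g(D_m)\geq2$, and a form $Q$ of discriminant $D_m$ is bi-idoneal if and only if $g(D_m)=2$ and $\sigma_Q(e)=-1$.
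\end{lem}

\begin{proof}
Since $e\neq1,m$, the character $Q\mapsto\sigma_Q(e)$ of $\Cl(D_m)$ is nontrivial. The subgroup $\Cl(D_m)[2]$ has index $g(D_m)$, so it suffices to show that the character is trivial on this subgroup.

An element of order dividing $2$ is given by a form $Q=\la a,0,c\ra$ or $Q=\la a,a,c\ra$. In the second case $32\mid D_m$ forces $a=4b$, and $Q=b(2x+y)^2+(c-b)y^2$. In either case $Q$ represents $4b$ and $4b'$ for some coprime integers $b,b'$, not both negative, with $bb'\in-m\Q^{*2}$.

By hypothesis the Hilbert symbol $(e,-m)_v$ is trivial at every place $v$, so $(e,b)_v=(e,b')_v$. At $v=\infty$ this common value is $1$. At a prime $p$, one of $b,b'$ is a unit. So the value is $1$ if $p\nmid e$, including $p=2$ because $e\equiv1\pmod4$, and it is $\sigma_Q(p^*)$ if $p\mid e$. Since $e=\prod_{p\mid e}p^*$, the product formula gives $\sigma_Q(e)=1$.
\end{proof}

Table 3 lists the pairs $(m,e)$ to which we will apply this lemma.

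\begin{rmk}\label{certificate}
The class numbers in Tables 1 and 2 are certified as follows. A form of discriminant $d>5$ takes a nonzero value of absolute value at most $\sqrt{d/8}$ \cite[Chapter II]{Cassels}. Ramified primes and principal ideals have order dividing $2$ in $\Cl(d)$. Hence $\Cl(d)/\Cl(d)[2]$, which has order $g(d)$, is generated by ideals above the split primes $\ell\leq\sqrt{d/8}$.

For each such $\ell$, in increasing order, the last column gives an integer $b$ such that the norm of $b+\sqrt m$, or of $(b+\sqrt m)/2$ if $m\equiv1\pmod4$, is $\pm\ell$ times a product of ramified primes and smaller split primes. Thus $g(d)=1$. The one exception is $m=910$, $\ell=3$, where $26^2-910=-2\cdot3^2\cdot13$ gives $g(d)\leq2$; equality holds there by Lemmas \ref{genus} and \ref{norm}.

It is not necessary to check that the listed units are generators: using a power of $\eta$ in Lemma \ref{genus} can only overestimate $g(D)$.
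\end{rmk}

\begin{prop}\label{twenty}
The set $\delta(X_{30030},1)$ contains the twenty positive numbers $m$ of Table \textup{1}.
\end{prop}

\begin{proof}
In each row $g(d)=1$ and $u(f)=\prod_pc_p$, so $g(D_m)=1$ by Lemma \ref{genus}. Hence the principal form of discriminant $D_m$ is bi-idoneal. These are the forms given in the introduction, with $k=30030/m$.
\end{proof}

\begin{prop}\label{attained}
Let $\sigma_0(e)=(e/241)$. Then $\delta(X_{2730},\sigma_0)$ contains $-1365$, $-2730$, and the twelve positive numbers $m$ of Table \textup{2}. The corresponding class contains $\la76,20,145\ra$.
\end{prop}

\begin{proof}
The character $\sigma_0$ is $1$ on $-1,2,3,5$ and $-1$ on $7,13$. So $\sigma_0(m)=1$ for all fourteen $m$, and there is a form of discriminant $D_m$ with character $\sigma_0$. We have $g(D_m)\leq2$, by Table 2 for $m>0$ and by \cite[Table 16]{Voight} for $m<0$. Whenever $g(D_m)=2$, Table 3 supplies $e\in\{21,65,105,-35\}$, and $\sigma_0(e)=-1$. By Lemma \ref{norm}, all fourteen forms are bi-idoneal. Finally, $\la76,20,145\ra$ has discriminant $D_{-2730}$ and takes the value $241$ at $(1,1)$.
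\end{proof}

\section{Classes containing a definite form}

\begin{lem}\label{list}
Only finitely many $D<0$ have $g(D)\leq2$. Those with $g(D)=1$ and $\#X(D)\geq32$ are
\[ -3360,\quad-5280,\quad-5460,\quad-7392. \]
Those with $g(D)\leq2$ and $\#X(D)\geq64$ are $-87360$ and $-16\cdot210q$ for $q=11,13,17,23$.
\end{lem}

\begin{proof}
The condition $g(D)\leq2$ says that $\Cl(D)$ embeds in $(\Z/2\Z)^r\oplus\Z/4\Z$ for some $r$. By \cite[Theorem 8.2]{Voight} there are finitely many such $D<0$, and they are those of \cite[Tables 7--16]{Voight}, apart from orders in at most one further field. By \cite[Proposition 8.4 and Theorem 8.6]{Voight} and the computations there, such a field would have $|d|>8\cdot10^7$, and its zeta function would vanish somewhere in $[1-2/\log|d|,1)\subset(7/8,1)$. But no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$ \cite[Theorem 1.1]{QRH}. The lists are now read from Tables 14 and 16 of \cite{Voight}.
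\end{proof}

\begin{thm}\label{fourteen}
Only finitely many classes with $\#\delta(C)\geq2$ contain a definite form. Every class containing a definite form has $\#\delta(C)\leq14$, with equality if and only if it is the class of $\la76,20,145\ra$.
\end{thm}

\begin{proof}
Finiteness follows from Theorem \ref{criterion} and Lemma \ref{list}. Let $C=C(X,\sigma)$ be such a class, and let $V$ be the set of positive $m\neq1$ in $\ker\sigma$. Then $V$ contains the positive elements of $\delta(C)$. Since $\ker\sigma$ has a negative element, $\#\ker\sigma=2(\#V+1)$. By \cite[Theorem 6.2]{Voight}, $\delta(C)$ has at most three negative elements, so $\#\delta(C)\leq10$ if $\#V\leq7$. We may therefore assume that $\#\ker\sigma\geq32$. Say that $m\in V$ \emph{fails} if $m\notin\delta(C)$.

Suppose first that $\sigma=1$. The forms in $C$ are then principal and have $g(D)=1$. So $X=X(D)$ for a unique $D$ in the first list of Lemma \ref{list}; hence $\#V=15$ and $\delta(C)$ has one negative element. By Lemma \ref{genus}, $m$ fails if two of its numbers $c_p$ have a common factor. For the four discriminants in turn, this happens for
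\[ m=2,3,5;\qquad m=2,6,11;\qquad m=3,5,35;\qquad m=2,3,11. \]
Thus $\#\delta(C)\leq13$.

Now suppose $\sigma\neq1$. Then $\#X\geq64$, so $X=X_{210q}$ with $q\in\{11,13,17,23\}$, and again $\#V=15$. The only possible negative elements of $\delta(C)$ are $-210q$ and, if $q=13$, also $-1365$. Each one that occurs forces a value $\sigma(e)=-1$, by Lemma \ref{norm} and Table 3.

By Lemma \ref{genus}, $g(D_m)\geq3$ if two of the $c_p$ are divisible by $3$, or two are divisible by $4$, or three are even. Computing the $c_p$ from Notation \ref{XM}, we see that the following $m$ therefore fail whenever they lie in $V$:
\[
\begin{array}{c|l}
q&m\\ \hline
11&2,\ 6,\ 7,\ 11,\ 21,\ 22,\ 30,\ 35,\ 77,\ 165\\
13&2,\ 3,\ 13,\ 14,\ 26,\ 30,\ 35,\ 42,\ 78\\
17&3,\ 5,\ 7,\ 35,\ 85,\ 102,\ 119,\ 357\\
23&2,\ 5,\ 7,\ 10,\ 14,\ 15,\ 21,\ 23
\end{array}
\]
Note that $V$ meets every pair $\{m,m'\}$ with $\sigma(mm')=-1$, and every triple whose product is a square. We claim that at least three elements of $V$ fail.

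If $q=11$, then $\sigma(385)=-1$, so $V$ meets $\{11,35\}$ and $\{21,165\}$. If it contains none of $2,6,7,22,30$, then $\sigma(3)=\sigma(5)=\sigma(11)=1$, and $55\in V$ fails by Lemma \ref{norm} with $e=5$.

If $q=17$, then $\sigma(-119)=-1$ and $\sigma(-3570)=1$, so $\sigma(30)=-1$. Hence $V$ meets $\{85,102\}$, $\{5,7,35\}$ and $\{3,119,357\}$.

If $q=23$, then $\sigma(345)=-1$, so $V$ meets $\{15,23\}$. If $\sigma(2)=-1$, it also meets $\{5,10\}$ and $\{7,14\}$. Otherwise $2\in V$. If then $V$ contains none of $5,7,21$, we have $\sigma(6)=\sigma(105)=1$, and $6$ fails by Lemma \ref{norm} with $e=105$.

If $q=13$ and $-2730\in\delta(C)$, then $\sigma(105)=-1$, so $V$ meets $\{3,35\}$, $\{14,30\}$ and $\{2,13,26\}$. If $q=13$ and $-1365\in\delta(C)$, then $\sigma(39)=\sigma(-35)=-1$, so $V$ meets $\{3,13\}$, $\{2,78\}$ and $\{30,35,42\}$. This proves the claim.

Hence $\#\delta(C)\leq12+2=14$. Equality requires that $q=13$, that both negative elements occur, and that only three elements fail. Then $\sigma(2)=1$ and $\sigma(39)=\sigma(105)=-1$. If $\sigma(3)=-1$, then $2,13,26,35$ fail. If $\sigma(3)=\sigma(7)=1$, then $2,3,14,42$ fail. So $\sigma(3)=1$ and $\sigma(7)=-1$, which together with $\sigma(-2730)=1$ gives $\sigma=\sigma_0$. Proposition \ref{attained} shows that equality holds in this case.
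\end{proof}

\section{Units as primitive roots}

Fix a finite set $\Delta$ of positive fundamental discriminants, and a positive integer $L$ divisible by $16$ and by every $d\in\Delta$. Implied constants may depend on these, and $x$ is large. Let $F=\Q(\sqrt d:d\in\Delta)$. Since $F$ is a real subfield of $\Q(\zeta_L)$, a prime $p\equiv-1\pmod L$ splits completely in $F$. Let $\frakp$ denote a prime of $F$ above $p$.

For such $p$, we say that $\eta_d$ is \emph{primitive at $p$} if $u(p)=(p-1)/2$. The conjugate of $\eta_d$ is $\eta_d^{-1}$, so $u(p)$ is the order of $\eta_d^2$ modulo $\frakp$. As $(p-1)/2$ is odd, $\eta_d$ fails to be primitive exactly when it is a $q$th power modulo $\frakp$ for some odd prime $q\mid p-1$. In that case $p$ splits completely in the Galois number field
\[ E_{d,q}=\Q(\sqrt d,\zeta_q,\eta_d^{1/q}). \]
Since $\eta_d$ is a unit and is not a $q$th power in $\Q(\sqrt d)$, the degree $n$ of this field satisfies
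\begin{equation}\label{kummer}
n\geq q(q-1),\qquad \log|\disc E_{d,q}|\ll n\log q.
\end{equation}

The following lemma is the counting argument of Gupta and Murty \cite{GM}.

\begin{lem}\label{small}
Fix $s\geq1$ of the units $\eta_d$. For $y\geq1$, there are $O(y^{1+1/s})$ primes $p$ for which these units generate a group of order at most $y$ modulo some $\frakp\mid p$.
\end{lem}

\begin{proof}
The $\eta_d$ are multiplicatively independent, because $\Gal(F/\Q)$ acts on them through distinct characters. For $p$ as stated, the pigeonhole principle gives a product $\alpha=\prod\eta_d^{a_d}\neq1$ with $|a_d|\leq y^{1/s}$ and $\alpha\equiv1\pmod\frakp$. There are $O(y)$ such products, and the norm of each $\alpha-1$ is a nonzero integer with $O(y^{1/s})$ prime factors.
\end{proof}

We quote two sources of primes, each in the special case that we need.

\begin{lem}[{Heath-Brown \cite[Lemma 1]{HB}}]\label{sieve}
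There are $\alpha>1/4$ and $\beta>0$ such that, for $\gg x/(\log x)^2$ primes $p\leq x$ with $p\equiv-1\pmod L$, the number $r=(p-1)/2$ is either prime or a product $q_1q_2$ of primes with $r^\alpha\leq q_1\leq r^{1/2-\beta}$.
\end{lem}

\begin{lem}[{\cite[Theorem 1.2 and Proposition 2.1]{OA}}]\label{recent}
Let $\theta=1-10^{-6}$ and $\lambda=\log x$.
\begin{enumerate}
\item No finite-order Hecke $L$-function of a cyclotomic field containing $\zeta_{12}$ vanishes in $\operatorname{Re}s>\theta$.
\item There are $\gg x/\lambda^2$ primes $p\in(x,2x)$ with $p\equiv-1\pmod L$ and $p-1=2rq_0$, where $q_0>x^{0.9}$ is prime and every prime factor of $r$ lies between $\exp(\lambda^{0.1})$ and $\exp(\lambda^{0.3})$.
\end{enumerate}
\end{lem}

The three parts of the next proposition adapt known arguments. Part (i) follows \cite{GM,HB}, whose method was applied to units by Narkiewicz \cite{Nark}. Part (ii) follows \cite{OA}; compare \cite{OA2} for rational bases. Part (iii) follows Hooley \cite{Hooley}; compare \cite{Lenstra,Matthews}.

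\begin{prop}\label{artin}
Among the primes $p\leq x$ with $p\equiv-1\pmod L$:
\begin{enumerate}
\item There are $\gg x/(\log x)^2$ at which all but at most two of the $\eta_d$ are primitive;
\item There are $\gg x/(\log x)^2$ at which all the $\eta_d$ are primitive;
\item Assuming ERH, for each $\Delta'\subset\Delta$ there are $\gg x/\log x$ at which $\eta_d$ is primitive precisely for $d\in\Delta'$.
\end{enumerate}
Only part \textup{(ii)} uses Lemma \textup{\ref{recent}}.
\end{prop}

\begin{proof}
For (i), take the primes of Lemma \ref{sieve}. Suppose some $\eta_d$ is a $q_2$th power modulo $\frakp$, or an $r$th power when $r$ is prime. Then its order is at most $2x^{1/2-\beta}$, and by Lemma \ref{small} this happens for $O(x^{1-2\beta})$ primes. If three of the units are $q_1$th powers, they generate a group of order at most $2q_2\leq2x^{1-\alpha}$, which happens for $O(x^{4(1-\alpha)/3})$ primes. Both exponents are less than $1$, and (i) follows.

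For (ii), let $q$ be an odd prime, $E=E_{d,q}$ and $E'=\Q(\zeta_{12dq},\eta_d^{1/q})$. The field $E'$ is abelian over $\Q(\zeta_{12dq})$, so its zeta function has no zero in $\operatorname{Re}s>\theta$ by Lemma \ref{recent}(i). It is also abelian over $E$, so $\zeta_{E'}(s)/\zeta_E(s)$ is entire, and $\zeta_E(s)$ has no zero there either. By \eqref{kummer} and the standard count of zeros \cite{LO}, $\zeta_E(s)$ has $O(n\log(q(|t|+2)))$ nontrivial zeros with imaginary part in $[t,t+1]$. Fix a smooth $\phi\geq0$ with compact support in $(0,\infty)$ and $\phi=1$ on $[1,2]$. Its Mellin transform decays rapidly in vertical strips, so the explicit formula gives
\[ \sum_{\mathfrak a}\Lambda_E(\mathfrak a)\,\phi(N\mathfrak a/x)\ll x+x^\theta n\log q, \]
uniformly in $q$. Hence $O(x/q^2+x^\theta\log q)$ primes in $(x,2x)$ split completely in $E$. Summed over $\exp(\lambda^{0.1})<q<\exp(\lambda^{0.3})$, this is $o(x/\lambda^2)$. Now take the primes of Lemma \ref{recent}(ii). We have bounded the number for which some $\eta_d$ is a $q$th power with $q\mid r$. If some $\eta_d$ is a $q_0$th power, its order is at most $2x^{0.1}$, which happens for $O(x^{0.2})$ primes. Replacing $x$ by $x/2$ gives (ii).

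For (iii), fix a prime $\ell>L$ so large that the $\eta_d$ are independent modulo $\ell$th powers in $F$, and hence in $F(\zeta_\ell)$. Their $\ell$th roots generate an extension of $F(\zeta_\ell)$ with group $(\Z/\ell\Z)^{\#\Delta}$. It is linearly disjoint from $\Q(\zeta_{L\ell})$ over $F(\zeta_\ell)$, the degrees being coprime. By the Chebotarev density theorem, a positive proportion of primes satisfy
\[ p\equiv-1\ (\mathrm{mod}\ L),\qquad p\equiv1\ (\mathrm{mod}\ \ell),\qquad \eta_d\text{ is an $\ell$th power mod }\frakp\iff d\notin\Delta'. \]
For $z>\ell$, require also that $p\not\equiv1\pmod q$ for all odd primes $q\leq z$ other than $\ell$. For $q\mid L$ this is automatic. For $q\nmid L\ell$ these conditions are independent of the previous ones, which involve fields unramified at $q$. The resulting set of primes therefore has density $\gg1/\log z$.

A prime in this set has the required property unless $\eta_d$ is a $q$th power modulo $\frakp$ for some $d$ and some prime $q>z$ dividing $p-1$. Under ERH, by \eqref{kummer} and \cite{LO}, $O(x/(q^2\lambda)+x^{1/2}\log(qx))$ primes $p\leq x$ split completely in $E_{d,q}$. So the range $z<q\leq x^{1/2}/\lambda^2$ accounts for $O(x/(z\lambda)+x/\lambda^2)$ primes. The range $x^{1/2}/\lambda^2<q\leq x^{1/2}\lambda$ accounts for $O(x\log\lambda/\lambda^2)$, by the Brun--Titchmarsh inequality. Larger $q$ account for $O(x/\lambda^2)$, by Lemma \ref{small}. Choosing $z$ large proves (iii).
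\end{proof}

\section{Finding infinitely many classes}

We now pass from one class to many by enlarging its conductor.

\begin{lem}\label{adjoin}
Let $C(X,\sigma)$ be a class of conductor $N$. There is an integer $L$, divisible by $16N$, with the following property. Let $p\equiv-1\pmod L$ be prime, and let $\sigma'$ be either extension of $\sigma$ to $X'=X\times\la-p\ra$. Then a positive $d\in\delta(X,\sigma)$ lies in $\delta(X',\sigma')$ if and only if $\eta_d$ is primitive at $p$.
\end{lem}

\begin{proof}
Let $L$ be $16N$ times the product of the numbers $u(f(d,X))$ over the positive $d\in\delta(X,\sigma)$. Fix such a $d$, which divides $N$, and put $f=f(d,X)$ and $D=df^2$. We have $p^*=-p$, so $f(d,X')=fp$. Since $(d/p)=1$, we have $c_p=(p-1)/2$, which is odd and prime to $u(f)$. So Lemma \ref{genus} gives
\[ g(Dp^2)=g(D)\,c_p/u_p. \]
If $\eta_d$ is not primitive at $p$, then $g(Dp^2)\geq3$, and $d\notin\delta(X',\sigma')$ by Lemma \ref{restrict}.

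Suppose that it is primitive. As $\sigma'(d)=1$, there is a form $Q'$ of discriminant $Dp^2$ with character $\sigma'$. Its restriction $Q$ to discriminant $D$ has character $\sigma$, so is bi-idoneal. Then $w(Q')\geq w(Q)=g(D)=g(Dp^2)$, and $Q'$ is bi-idoneal.
\end{proof}

If at least two discriminants survive, then $C(X',\sigma')$ is a class of conductor $Np$. Distinct primes thus give distinct classes.

\begin{thm}\label{many}
For $2\leq k\leq18$, the number $n_k(x)$ of classes with $\#\delta(C)\geq k$ and conductor at most $x$ satisfies $x/(\log x)^2\ll n_k(x)\ll x\log x$ for large $x$.
\end{thm}

\begin{proof}
For the lower bound, apply Lemma \ref{adjoin} to the class of Proposition \ref{twenty}, with the primes of Proposition \ref{artin}(i). For the upper bound, at most three groups of the form $X(D)$ have a given conductor $N$. Each has at most $2^{\omega(N)+1}$ characters, where $\omega(N)$ is the number of primes dividing $N$. Now use Corollary \ref{pairs} and $\sum_{N\leq x}2^{\omega(N)}\ll x\log x$.
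\end{proof}

\begin{thm}\label{law}
Let $\Delta$ be a finite set of at least two fundamental discriminants. There is a class with $\delta(C)\supset\Delta$ if and only if $\Delta$ is admissible. There are infinitely many if and only if $\Delta$ is admissible and all its elements are positive. In that case the number $n_\Delta(x)$ of conductor at most $x$ satisfies, for every $\eps>0$ and large $x$,
\[ \frac{x}{(\log x)^2}\ll n_\Delta(x)\ll_\eps\frac{x}{(\log x)^{1-\eps}}, \]
and under ERH we have $n_\Delta(x)\gg x/\log x$.
\end{thm}

\begin{proof}
The first statement is Proposition \ref{test}. If $\Delta$ has a negative element, there are finitely many classes by Theorem \ref{fourteen}. If $\Delta$ is admissible and positive, the lower bounds follow from Lemma \ref{adjoin} and Proposition \ref{artin}(ii) and (iii).

For the upper bound, fix $d\in\Delta$ and assume $\eps<1$. Let $T$ be the set of primes $p\nmid2d$ for which $p-(d/p)$ has no prime factor $\ell\leq z$ with $\ell\nmid2d$. It is defined by congruences and has density $\prod_\ell(1-1/(\ell-1))$, which is less than $\eps/4$ for a suitable $z$.

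Let $N$ be the conductor of a class counted by $n_\Delta(x)$. By Lemma \ref{genus}, an odd prime $\ell$ divides at most one of the $c_p$. So at most $z+\omega(2d)$ prime factors of $N$ lie outside $T$. Put $\psi(N)=\prod_{p\mid N}\psi(p)$, where $\psi(p)=2$ for $p\in T$ and $\psi(p)=\eps/2$ otherwise. Then $2^{\omega(N)}\ll_\eps\psi(N)$ for these $N$. Counting pairs $(X,\sigma)$ as before, the standard bound for nonnegative multiplicative functions \cite[Theorem 01]{HT} gives
\[ n_\Delta(x)\ll_\eps\sum_{N\leq x}\psi(N)\ll\frac x{\log x}\exp\Bigl(\sum_{p\leq x}\frac{\psi(p)}p\Bigr)\ll_\eps\frac{x}{(\log x)^{1-\eps}}.\qedhere \]
\end{proof}

\begin{cor}
Theorem \textup{\ref{many}} holds for $2\leq k\leq20$. Under ERH, for each such $k$ there are $\gg x/\log x$ classes of conductor at most $x$ with $\#\delta(C)=k$.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{law} and Proposition \ref{twenty}. For the second, apply Lemma \ref{adjoin} with $X=X_{30030}$, $\sigma=1$ and $\sigma'(-p)=-1$. Then $\ker\sigma'=X$, so $\delta(X',\sigma')\subset\delta(X,1)$ by Lemma \ref{restrict}. For large $p$ this set has no negative element, by Lemma \ref{list}. Now use Proposition \ref{artin}(iii), with $\Delta$ the set of positive elements of $\delta(X,1)$ and $\#\Delta'=k$.
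\end{proof}

\section{Classes with many fundamental discriminants}

The number $20$ comes only from the example in Table 1, and we expect $\#\delta(C)$ to be unbounded. We have not proved this. The next result shows what a proof would entail; to our knowledge, the conclusion of (i) is an open problem.

\begin{prop}\label{gauss}
\leavevmode
\begin{enumerate}
\item If $\#\delta(C)$ is unbounded, then infinitely many real quadratic fields have class number a power of $2$.
\item Let $S$ be the set of primes $p\equiv1\pmod4$ such that $(p+1)/2$ is prime and $h(p)=1$. Suppose that, for some $\eps>0$ and arbitrarily large $x$, the set $S$ has at least $x^{1/2+\eps}$ elements up to $x$. Then $\#\delta(C)$ is unbounded.
\end{enumerate}
\end{prop}

\begin{proof}
If $\#\delta(C)\geq2$ and $d\in\delta(C)$, then $g(d)\leq2$, so $h(d)$ is a power of $2$. Only finitely many such $d$ are negative. This proves (i).

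For (ii), write $\eta_p=(t_p+y_p\sqrt p)/2$. Call $p,p'\in S$ \emph{adjacent} if $(p/p')=-1$, $p'\nmid y_p$ and $p\nmid y_{p'}$; this relation is symmetric. Suppose that $p_1,\dots,p_k$ are pairwise adjacent, and let $X=\la p_1,\dots,p_k\ra$. For $d=p_i$ and $j\neq i$, the numbers $c_{p_j}=(p_j+1)/2$ are distinct primes and $u_{p_j}\neq1$. So $g(D)=1$ by Lemma \ref{genus}, and $\delta(X,1)$ contains $p_1,\dots,p_k$.

It remains to find such primes for any given $k$. Let $B\subset S\cap[1,x]$ have $\#B\geq3^{-k}x^{1/2+\eps}$. Heath-Brown's quadratic large sieve \cite[Theorem 1]{HB2} states that
\[ \sum_{m\leq x}\Bigl|\sum_{n\leq x}a_n\Bigl(\frac nm\Bigr)\Bigr|^2\ll_\eps x^{1+\eps}\sum_{n\le x}|a_n|^2, \]
where $m,n$ are odd and squarefree. By the Cauchy--Schwarz inequality,
\[ \sum_{p,p'\in B}(p/p')\ll_\eps x^{1/2+\eps/2}\,\#B=o((\#B)^2). \]
The class number formula gives $\log\eta_p\ll\sqrt p\log p$, so only $O(\#B\sqrt x\log x)$ pairs have $p'\mid y_p$. Hence a proportion $1/2+o(1)$ of the pairs in $B$ are adjacent, and for large $x$ some element of $B$ is adjacent to at least a third of $B$. Start with $B=S\cap[1,x]$, choose such an element, replace $B$ by its neighbours in $B$, and repeat $k$ times.
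\end{proof}

\section*{Tables}

In Tables 1 and 2, $d$ is the discriminant of $\Q(\sqrt m)$, $h(d)$ is its narrow class number, and $u=u(f(d,X_M))$. The numbers $c_p$ are listed for the primes $p\mid M$ in increasing order. The column $b$ is explained in Remark \ref{certificate}.

\begin{table}[ht]
{\footnotesize
\[
\begin{array}{r|l|c|c|c|l}
m&\eta&h(d)&(c_p)&u&b\\ \hline\hline
15&4+\sqrt m&4&2,1,1,3,5,7&210&\\
33&23+4\sqrt m&2&1,1,3,4,1,7&84&5\\
70&251+30\sqrt m&4&1,1,1,1,5,7&35&8\\
130&6499+570\sqrt m&4&1,1,1,3,5,1&15&10,12\\
210&29+2\sqrt m&8&1,1,1,1,5,7&35&\\
330&109+6\sqrt m&8&1,1,1,3,1,7&21&20\\
385&95831+4884\sqrt m&4&1,1,1,1,1,7&7&21,19\\
390&79+4\sqrt m&8&1,1,1,4,5,1&20&18\\
462&43+2\sqrt m&8&1,1,3,1,1,7&21&\\
715&75646+2829\sqrt m&8&2,1,1,3,1,1&6&26,27,33\\
1155&34+\sqrt m&16&2,1,1,1,1,7&14&30\\
1365&(37+\sqrt m)/2&8&3,1,1,1,5,1&15&21\\
1430&13311+352\sqrt m&8&1,2,1,3,1,1&6&38,40,28,44\\
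2002&11325887+253128\sqrt m&8&1,1,3,1,1,1&3&44,42,46,45,28,38\\
2145&28159+608\sqrt m&8&1,1,1,4,1,1&4&45\\
2310&769+16\sqrt m&16&1,1,1,1,1,6&6&49,44,50,35\\
4290&131+2\sqrt m&16&1,1,1,4,1,1&4&60\\
5005&(4457+63\sqrt m)/2&8&3,1,1,1,1,1&3&65\\
10010&2001+20\sqrt m&16&1,2,1,1,1,1&2&99,98,104,77\\
30030&4159+24\sqrt m&32&1,1,1,1,1,1&1&175,174,176,143,\\
&&&&&156,180,173,170
\end{array}
\]}
\caption{Twenty Real Fields with $g(D_m)=1$ ($M=30030$)}
\end{table}

\begin{table}[ht]
{\footnotesize
\[
\begin{array}{r|l|c|c|c|c|l}
m&\eta&h(d)&(c_p)&u&g(D_m)&b\\ \hline\hline
5&(3+\sqrt m)/2&1&3,2,1,4,7&84&2&\\
6&5+2\sqrt m&2&1,1,2,4,7&28&2&\\
10&19+6\sqrt m&2&1,1,1,4,6&12&2&\\
15&4+\sqrt m&4&2,1,1,3,7&42&1&\\
91&1574+165\sqrt m&4&2,1,2,1,1&2&2&7,9\\
182&27+2\sqrt m&4&1,2,3,1,1&6&1&\\
273&727+44\sqrt m&4&1,1,3,1,1&3&1&13\\
455&64+3\sqrt m&8&2,2,1,1,1&2&2&20\\
546&701+30\sqrt m&8&1,1,2,1,1&1&2&24\\
910&181+6\sqrt m&16&1,1,1,1,1&1&2&26,31,32\\
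1365&(37+\sqrt m)/2&8&3,1,1,1,1&3&1&21\\
2730&209+4\sqrt m&16&1,1,1,1,1&1&1&50,56,54
\end{array}
\]}
\caption{Real Fields in the Class of $\la76,20,145\ra$ ($M=2730$)}
\end{table}

\begin{table}[ht]
{\footnotesize
\[
\begin{array}{rrl|rrl}
m&e&(x,y,z)&m&e&(x,y,z)\\ \hline\hline
5&21&(4,1,1)&910&65&(65,2,11)\\
6&105&(9,2,1)&-1365&-35&(35,1,2)\\
10&65&(5,2,1)&-2310&385&(385,8,1)\\
55&5&(5,1,4)&-2730&105&(105,2,1)\\
91&65&(13,1,2)&-3570&-119&(119,2,1)\\
455&105&(35,1,4)&-4830&345&(345,2,17)\\
546&105&(21,2,5)&&&
\end{array}
\]}
\caption{Solutions of $x^2+my^2=ez^2$}
\end{table}

\clearpage

\end{document}
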